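\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\el}{\ensuremath{\mathcal{E\!L}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\On}{\mathfrak{O}}
\newcommand{\Ons}{\mathfrak{O}_s}
\newcommand{\Onr}{\mathfrak{O}_r}
\newcommand{\Con}{\mathit{Con}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Gentle Repairs of Description Logic Ontologies\\ in Linearly Many Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gentle repair algorithm of Baader, Kriegel, Nuradiansyah, and Pe{\~n}aloza removes an unwanted consequence from an ontology by repeatedly weakening a hitting set of its justifications. Their main theorem says that every run reaches a repair within exponentially many iterations. We give a simpler proof, which consists of one short induction: after $i$ iterations, every justification has more than $i$ axioms. This also lowers the bound from exponential to $n$, the number of refutable axioms, and thereby answers a question from their paper. The bound $n$ is attained in the Description Logic \el.
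\end{abstract}

\section{Introduction}

Ontologies written in a Description Logic (DL) \cite{BHLS17} often have consequences that their developers did not intend. Such a consequence can be traced to its \emph{justifications}, the minimal sets of axioms from which it follows \cite{ScCo03}, and it disappears once a hitting set of the justifications is deleted \cite{Reit87}. A \emph{gentle repair} saves more of the ontology by weakening the axioms of the hitting set instead. The price is that new justifications may appear. For example, consider the axioms
$$
\begin{array}{l}
\mathit{Ostrich}\sqsubseteq \mathit{Bird}\sqcap\mathit{Flier}\sqcap\mathit{Soarer},\\[.3em]
\mathit{Soarer}\sqsubseteq\mathit{Flier}.
\end{array}
$$
The consequence that ostriches fly has one justification, which consists of the first axiom. If we drop the conjunct $\mathit{Flier}$ from this axiom, the consequence still follows, and a second round of weakening is needed. However, it now takes \emph{two} axioms to derive it. Our proof rests on the observation that the smallest justification always grows in this way.

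Repair by weakening was studied by Lam et al.~\cite{Lam08} and by Troquard et al.~\cite{TC+18}, and Confalonieri et al.~\cite{CG+22} proved almost certain termination for a randomized procedure based on refinement operators. The framework and the algorithm considered here are due to Baader, Kriegel, Nuradiansyah, and Pe{\~n}aloza \cite{BKNP18,BKNP18kr}. Their main general result \cite[Theorem~7]{BKNP18} is that, whichever weakenings are chosen, the algorithm returns a repair after a number of iterations that is at most exponential in the number of refutable axioms. To prove it, they label the axioms, carry the labels along the run, associate with each stage the family of all sets of labels whose axioms yield the consequence, and show that these families form a strictly decreasing chain. They obtain better bounds by restricting the admissible weakenings, and they leave open whether exponentially many iterations can really occur for this algorithm \cite[footnote~4]{BKNP18}. We know of no later improvement of their proof or of their general bound.

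In this paper, we prove their theorem without labels or families of sets. We keep track of a single number, a lower bound on the cardinality of justifications, and show that it goes up by one in every iteration. Thus, $n$ refutable axioms allow for at most $n$ iterations, with no restriction on the weakenings or on the ontology language. The pattern of the argument is familiar from the algorithms of Dinic \cite{Dini70} and of Hopcroft and Karp \cite{HoKa73}, where a phase that destroys all shortest augmenting paths makes the next ones longer. No result from these papers or from \cite{BKNP18} is used in our proofs. After the main theorem, we show that the bound is exact, and we discuss the variant of the algorithm that treats one justification at a time.

\section{Basic definitions}

We first recall the DL \el, which is needed only for examples. Then we describe the language-independent setting of \cite{BKNP18}, in which the theorem is proved.

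\subsection{Description Logics}

\emph{Concepts} of \el{} are built from concept names and $\top$ using conjunction $C\sqcap D$ and existential restriction $\exists r.C$, where $r$ is a role name. An \emph{interpretation} $\I$ has a non-empty domain, and assigns subsets of it to concept names and binary relations on it to role names. It interprets $\top$ as the domain, $\sqcap$ as intersection, and $\exists r.C$ as the set of elements with an $r^\I$-successor in $C^\I$. The only axioms we need are \emph{general concept inclusions (GCIs)} $C\sqsubseteq D$, which $\I$ satisfies if $C^\I\subseteq D^\I$. An axiom follows from a set of axioms if every interpretation satisfying the set also satisfies the axiom.

\subsection{Repairing Ontologies}

From now on, axioms may come from any language with a monotonic consequence relation $\models$. An \emph{ontology} is a finite set $\On$ of axioms, and $\Con(\On):=\{\alpha\mid\On\models\alpha\}$. The elements of $\Con(\emptyset)$ are called \emph{tautologies}. An axiom $\gamma$ is \emph{weaker} than an axiom $\beta$ if $\Con(\{\gamma\})\subsetneq\Con(\{\beta\})$. We rely on two properties of these notions:
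\begin{itemize}
\item[(W)] If $\gamma$ is weaker than $\beta$, then $\Con(\On\cup\{\gamma\})\subseteq\Con(\On\cup\{\beta\})$ for every ontology $\On$.
\item[(T)] Tautologies exist, they are weaker than all other axioms, and adding one to an ontology does not change its consequences.
\end{itemize}
Both hold whenever $\models$ is defined through models and the language has a tautology, as is the case for DLs. Both are also used in \cite{BKNP18}: (T) in the description of the algorithm, and (W), tacitly, in the proofs of Lemma~6 and Theorem~7.\footnote{Without (W), the theorem fails. Take five axioms $\beta,\gamma,\delta,\varepsilon,\tau$, and let $\Con(\On)$ consist of the elements of $\On$, of $\tau$, of $\gamma$ if $\beta\in\On$, and of $\varepsilon$ if $\gamma,\delta\in\On$. For $\Ons=\{\delta\}$, $\Onr=\{\beta\}$, and $\alpha=\beta$, the algorithm below may replace $\beta$ by $\gamma$, which creates the new consequence $\varepsilon$.}

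The input of the repair problem is an ontology $\On=\Ons\cup\Onr$, divided into a \emph{static} part $\Ons$ that must be kept and a \emph{refutable} part $\Onr$ that may be changed, together with an axiom $\alpha$ such that $\On\models\alpha$ and $\Ons\not\models\alpha$. Since $\Ons$ and $\alpha$ stay fixed, we can use the following terminology.

\begin{definition}
A finite set $K$ of axioms is \emph{bad} if $\Ons\cup K\models\alpha$. A \emph{justification} in an ontology $R$ is a bad subset of $R$ that has no bad proper subset. A \emph{hitting set} of the justifications is a set that meets each of them. The ontology $R$ is a \emph{repair} of $\On$ w.r.t.\ $\alpha$ if $R$ is not bad and $\Con(\Ons\cup R)\subseteq\Con(\On)$.
\end{definition}

In these terms, the condition $\Ons\not\models\alpha$ says that the empty set is not bad.

\section{Gentle Repairs}

We state the algorithm of \cite{BKNP18}, writing the replacements made in one iteration as a map $w$.

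\paragraph{Gentle repair algorithm:}
start with $R:=\Onr$. As long as $R$ is bad, perform the following iteration. Choose a minimal hitting set $H$ of all justifications in $R$. For each $\beta\in H$, choose an axiom $w(\beta)$ weaker than $\beta$ such that
\begin{equation}\label{eq:cond}
(J\setminus\{\beta\})\cup\{w(\beta)\}\ \text{ is not bad}
\end{equation}
for all justifications $J$ in $R$ that contain $\beta$. Put $w(\beta):=\beta$ for $\beta\in R\setminus H$, and replace $R$ by its image $w(R)$. Once $R$ is no longer bad, output it.

\medskip
As noted in \cite{BKNP18}, the required choices always exist. Justifications are non-empty, so there is a minimal hitting set $H$, and each $\beta\in H$ lies in some justification. By (T) and the minimality of justifications, $\beta$ is not a tautology, and any tautology can serve as $w(\beta)$. Moreover, applying (W) to one replaced axiom after the other gives
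\begin{equation}\label{eq:weak}
\Con(\On'\cup w(K))\subseteq\Con(\On'\cup K)
\end{equation}
for all ontologies $\On'$ and all $K\subseteq R$.

The following is Theorem~7 of \cite{BKNP18}, with $|\Onr|$ in place of the exponential bound.\footnote{The statement in \cite{BKNP18} speaks of a repair of the static part. This is a misprint for a repair of the whole ontology.}

\begin{theorem}\label{thm:main}
Let $\On=\Ons\cup\Onr$ be an ontology and $\alpha$ an axiom with $\On\models\alpha$ and $\Ons\not\models\alpha$. Every run of the gentle repair algorithm on this input ends after at most $|\Onr|$ iterations, and its output is a repair of $\On$ w.r.t.\ $\alpha$.
\end{theorem}

\begin{proof}
Let $R_i$ be the value of $R$ after $i$ iterations. We show by induction that
\begin{center}
\emph{no subset of $R_i$ with at most $i$ elements is bad.}
\end{center}
For $i=0$, this is the assumption $\Ons\not\models\alpha$.

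For the step, suppose that $R_{i+1}=w(R_i)$ has a bad subset with at most $i+1$ elements. Write it as $w(J)$, where $J\subseteq R_i$ and $|J|\le i+1$. The set $J$ is bad by (\ref{eq:weak}), and its proper subsets are not bad by induction. Thus, $J$ is a justification in $R_i$, and so it contains some $\beta\in H$. But $w(J)=w(J\setminus\{\beta\})\cup\{w(\beta)\}$ is bad, and hence so is $(J\setminus\{\beta\})\cup\{w(\beta)\}$ by (\ref{eq:weak}). This contradicts (\ref{eq:cond}).

Consequently, iteration $i+1$ takes place only if $i<|R_i|\le|\Onr|$. The output is not bad, and by (\ref{eq:weak}) no iteration adds consequences to $\Ons\cup R$. It is therefore a repair.
\end{proof}

The termination argument in \cite{BKNP18} uses only that an iteration destroys \emph{some} justification, and must then account for all the sets that could become justifications later. Using that it destroys \emph{every} justification lets us consider cardinalities alone. Note also that $w$ need not be injective, and that $w(\beta)$ may already belong to $R$ or to $\Ons$. These cases need no separate treatment.

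The bound of Theorem~\ref{thm:main} cannot be improved, even if each iteration merely drops one conjunct from one GCI. For $n=2$, the following construction is the example with GCIs by which \cite{BKNP18} shows that one iteration is not enough.

\begin{proposition}
For every $n\ge1$, there are an \el{} ontology with $\Ons=\emptyset$ and $|\Onr|=n$, and a GCI $\alpha$, on which the gentle repair algorithm has a run with $n$ iterations.
\end{proposition}

\begin{proof}
For $1\le k\le n$, let
$$
\beta_k:=(A\sqsubseteq B_k\sqcap\ldots\sqcap B_n)
\quad\text{and}\quad
\T_k:=\{B_{j+1}\sqsubseteq B_j\mid 1\le j<k\},
$$
and let $\beta_{n+1}:=(A\sqsubseteq\top)$. We take $\Onr:=\T_n\cup\{\beta_1\}$ and $\alpha:=(A\sqsubseteq B_1)$. For $1\le j\le n$, let $\I_j$ be an interpretation with a single element that belongs to $A,B_{j+1},\ldots,B_n$ and to no other concept name. None of these interpretations satisfies $\alpha$.

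Suppose that $R=\T_n\cup\{\beta_k\}$ with $k\le n$. The subset $J:=\T_k\cup\{\beta_k\}$ entails $\alpha$. Every bad subset of $R$ contains $J$, since $\I_n$ satisfies all of $R$ except $\beta_k$, and for $j<k$ the interpretation $\I_j$ satisfies all of $R$ except $B_{j+1}\sqsubseteq B_j$. Thus, $J$ is the only justification, and we can choose $H=\{\beta_k\}$.

The axiom $\beta_{k+1}$ follows from $\beta_k$, and $\I_k$ satisfies $\T_k\cup\{\beta_{k+1}\}$ but neither $\beta_k$ nor $\alpha$. Hence $\beta_{k+1}$ is weaker than $\beta_k$, and (\ref{eq:cond}) holds for $w(\beta_k):=\beta_{k+1}$. Making these choices for $k=1,\ldots,n$ gives the desired run.
\end{proof}

The proof in \cite{BKNP18} also covers a second algorithm.

\paragraph{Modified gentle repair algorithm:}
proceed as before, but in each iteration choose just one justification $J$ and one $\beta\in J$. Only $\beta$ is weakened, and (\ref{eq:cond}) is required only for this $J$.

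\medskip
Here, small justifications may survive an iteration, so the induction above does not apply. Indeed, runs of exponential length are exhibited in \cite[Proposition~9]{BKNP18}. For completeness, we include the upper bound \cite[Corollary~8]{BKNP18}. Its proof is the counting argument of that paper, with the map $w$ taking the place of the labels.

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:main}, every run of the modified algorithm ends with a repair after fewer than $2^{|\Onr|}$ iterations.
\end{proposition}

\begin{proof}
As before, an iteration is possible whenever $R$ is bad, and (\ref{eq:weak}) holds. Each bad subset of $w(R)$ has the form $w(K)$ with $K\subseteq R$, where $K$ is bad by (\ref{eq:weak}) and $K\neq J$ by (\ref{eq:cond}). Thus, $w(R)$ has fewer bad subsets than $R$. Initially there are fewer than $2^{|\Onr|}$ of them, and an iteration requires at least one. The output is a repair by (\ref{eq:weak}).
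\end{proof}

\section{Conclusions}

The gentle repair algorithm terminates because each iteration makes the smallest justification larger. This gives a short proof of the termination theorem of \cite{BKNP18}, and it shows that the worst-case number of iterations equals the number of refutable axioms. In particular, the exponentially long runs of the modified algorithm have no counterpart for the unmodified one.

Our bound concerns iterations and not running time. A single iteration considers all justifications, of which there can be exponentially many already in \el{} \cite{BaPS07}. It would be interesting to know whether, for \el{} and arbitrary weakenings, a rule for choosing justifications can combine a polynomial-time choice with a polynomial number of iterations.

\end{document}
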